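\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\LL{{\mathbb L}}
\def\SL{{\rm SL}}
\def\PGL{{\rm PGL}}
\def\Pic{\operatorname{Pic}}
\def\diag{\operatorname{diag}}
\def\conv{\operatorname{conv}}

\begin{document}

\title{Lefschetz inequalities for complete quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cohomology of a complete quotient of a smooth
quasiprojective variety by a proper action of a reductive group of
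rank one satisfies the Lefschetz inequalities, even on the level of
rational Hodge structures. The quotient need not be projective, nor
even a scheme. As an application, the inequalities hold for every smooth
complete variety of Picard number $\rho$ in which any $\rho-1$ points
lie in an affine open set. For configurations of points on the
projective line they specialize to the Erd\H os--Ko--Rado Theorem.
\end{abstract}

\maketitle

\section*{Introduction}

By the Hard Lefschetz Theorem, the Betti numbers of a smooth complex
projective variety $X$ of dimension $n$ satisfy the
{\em Lefschetz inequalities\/}
$$
b_{k-2}(X) \; \le \; b_k(X), \qquad k \le n+1.
$$
If $X$ is only complete, or more generally a Moishezon manifold, then
Poincar\'e duality and the Hodge decomposition are still available,
but there is no ample class to multiply with. To our knowledge, it is
an open question whether the inequalities survive.

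The question is already deep for toric varieties, where it is a part
of the $g$-conjecture. Stanley~\cite{St} treated projective fans. The
case of arbitrary complete simplicial fans was settled four decades
later by Adiprasito~\cite{Ad} and by Papadakis and
Petrotou~\cite{PaPe}, who move the rays into generic position. This
has no evident counterpart for other varieties. A related consequence
of the Lefschetz package, the formula for the signature, has been
extended to all complete fans by Maxim and Wood~\cite{MaWo}.

Every smooth variety is the quotient of a smooth quasiaffine variety
by a free torus action, see~\cite{Ha}. Thus the question is one about
complete quotients of quasiprojective varieties, and the rank of the
acting group measures how far one has moved from the projective case.
Complete quotients by $\CC^*$ and by $\SL_2$ were studied by
Bia\l ynicki-Birula and Sommese~\cite{BBSo}, and they are a standard
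source of nonprojective spaces, see also~\cite{Ko1}. Their Betti
numbers can be computed from fixed point data, see~\cite{BBSo} and,
for projective quotients, \cite{Ki}. The resulting formulae involve
differences, and do not exhibit any monotonicity.

In this paper we answer the question affirmatively for all reductive
groups of rank one, connected or not. We do not settle it for groups
of higher rank, and so it remains open for a general smooth complete
variety. Our main result is Theorem~\ref{main}:

\begin{introthm}
Let a reductive group $G$ of rank one act properly on a smooth
quasiprojective variety $U$, and suppose that the algebraic space
$X = U/G$ is complete, of dimension $n$. Then, for every $k \le n+1$,
there is an embedding of rational Hodge structures
$$
H^{k-2}(X,\QQ)(-1) \; \hookrightarrow \; H^k(X,\QQ).
$$
In particular, $X$ satisfies the Lefschetz inequalities, and
$h^{p-1,q-1}(X) \le h^{p,q}(X)$ holds for $p+q \le n+1$.
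\end{introthm}

The proof does not produce a Lefschetz operator on $X$. All cases are
reduced to $G = \SL_2$. There, we construct a smooth projective
completion $Y$ of $U$ whose boundary is swept out by pairwise disjoint
translates of one closed set $Y^+$. The classes supported on $Y^+$
form an ideal $I \subset H^*(Y,\QQ)$ of square zero, and the
Hodge--Riemann relations on $Y$ limit the size of such an ideal. This
limit turns out to be exactly the Lefschetz inequality for $X$. In
terms of the primitive cohomology $P^*$ of $Y$,
Theorem~\ref{sl2} reads as follows.

\begin{introthm}
Let $G = \SL_2$ and $k \le n+1$. Then $I^{k+2}(1)$ embeds into the
Hodge structure
$P^k \oplus P^{k-4}(-2) \oplus P^{k-8}(-4) \oplus \ldots$, and the
cokernel $C^k$ satisfies
$$
H^k(X,\QQ) \; \cong \; H^{k-2}(X,\QQ)(-1) \oplus C^k .
$$
\end{introthm}

The estimate for isotropic subspaces used here is a Hodge theoretic
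form of Cvetkovi\'c's inertia bound from graph theory,
see~\cite[Chap.~2]{GoMe}. Deducing inequalities for a union of cells
from the Lefschetz package of an ambient projective variety goes back
to Bj\"orner and Ekedahl~\cite{BjEk}.

There is an application in which no group is given in advance. The
Kleiman--Chevalley criterion~\cite{Kl} says that a smooth complete
variety is projective once all its finite subsets lie in affine open
sets. For varieties with a free divisor class group of rank $\rho$ and
a finitely generated Cox ring, Berchtold and
Hausen~\cite[Thm.~8.1]{BeHa} showed with the aid of Helly's Theorem
that sets of $\rho$ points suffice. Adapting their use of Helly's
Theorem, we obtain the inequalities with one point fewer, and without
any finiteness assumption, see Theorem~\ref{helly}:

\begin{introthm}
Let $X$ be a smooth complete variety of Picard number $\rho \ge 2$ in
which any $\rho - 1$ points lie in an affine open set. Then $X$
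satisfies the conclusions of the first theorem.
\end{introthm}

Finally, we look at the complete quotients of open subsets of
$(\PP^1)^m$ by $\PGL_2$. Their Lefschetz inequalities are precisely
the Erd\H os--Ko--Rado Theorem, see Proposition~\ref{ekr}. These
examples also show that the spaces in the first theorem can be very
far from projective: they may need arbitrarily many quasiprojective
open sets to be covered, and they include Moishezon manifolds which
are not schemes.

\tableofcontents

\section{Isotropic Hodge structures}
\label{hodge}

This section provides two observations on the cohomology of smooth
projective varieties. We work over $\CC$. Varieties are irreducible
and separated, and cohomology is taken with rational coefficients. A
proper action of an algebraic group on a variety has a geometric
quotient in the category of separated algebraic spaces~\cite{KeMo},
and this is what we mean by the quotient.

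Fix a finite group $\Gamma$. The finite direct sums of polarizable
pure rational Hodge structures with a $\Gamma$-action form a
semisimple category. Let $K_\Gamma$ be its Grothendieck group. It is
graded by weight, and objects having the same class are isomorphic. We
write $\LL$ for the automorphism of $K_\Gamma$ given by the Tate twist
$(-1)$; it raises the weight by two.

The cohomology groups of varieties and algebraic spaces, with or
without supports, carry Deligne's mixed Hodge structures~\cite{De}. In
the presence of a $\Gamma$-action, such a group $H$ has a class
$[H] \in K_\Gamma$, the sum of the graded pieces of its weight
filtration. For a graded object $H^*$ we set
$$
\chi(H^*) \; := \; \sum_k (-1)^k [H^k].
$$
This is additive in long exact sequences. If $X$ is a complete
algebraic space with quotient singularities, then, by Poincar\'e
duality, $H^k(X)$ injects into the cohomology of a smooth projective
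variety mapping birationally onto $X$. Hence it is polarizable and
pure of weight $k$.

Now let $Y$ be a smooth projective $\Gamma$-variety of dimension $N$,
and fix an invariant ample class $L \in H^2(Y)$. For $m \le N$ we have
the Lefschetz decomposition $H^m(Y) = \bigoplus_{j \ge 0} L^j P^{m-2j}$,
where $P^i \subset H^i(Y)$ is the primitive part. We group its summands
by parity:
$$
H^m_+ \; := \; \bigoplus_{j \text{ even}} L^j P^{m-2j},
\qquad
H^m_- \; := \; \bigoplus_{j \text{ odd}} L^j P^{m-2j}.
$$

\begin{lemma}
\label{inertia}
Let $m \le N$.
\begin{enumerate}
\item We have $H^m_- \cong H^{m-2}_+(-1)$ and
$[H^m_+] = \sum_{j \ge 0} (-\LL)^j [H^{m-2j}(Y)]$.
\item Let $I \subset H^m(Y)$ be a $\Gamma$-stable Hodge substructure
with $x \cup y = 0$ for all $x,y \in I$. Then the projection
$I \to H^m_-$ is injective.
\end{enumerate}
\end{lemma}

\proof
Multiplication by $L$ gives the isomorphism in~(i). Hence
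$[H^m(Y)]$ equals $[H^m_+] + \LL[H^{m-2}_+]$, and the formula follows
by induction.

For~(ii), suppose that the kernel $I \cap H^m_+$ is nonzero. It is a
Hodge substructure, so its complexification contains a class $x \ne 0$
of some type $(p,q)$. Write $x = \sum L^j x_j$ with primitive classes
$x_j$, where only even $j$ occur. For $j < l$ we have
$L^{N-m+j+l} x_j = 0$, and so the mixed terms drop out of
$$
i^{p-q} (-1)^{\frac{m(m-1)}{2}} \int_Y x \, \overline{x} \, L^{N-m}
\; = \;
\sum_{j \text{ even}}
i^{p-q} (-1)^{\frac{m(m-1)}{2}}
\int_Y x_j \, \overline{x}_j \, L^{N-m+2j}.
$$
The number $(m-2j)(m-2j-1)/2$ is congruent to $m(m-1)/2 + j$ modulo
two. Thus, by the Hodge--Riemann relations, every summand with
$x_j \ne 0$ is positive. On the other hand, both $x$ and
$\overline{x}$ belong to $I \otimes \CC$, so the left hand side
vanishes. This is a contradiction.
\endproof

The second observation is a standard consequence of the
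Bia\l ynicki-Birula decomposition.

\begin{lemma}
\label{cells}
Let $\CC^*$ act on $Y$, and let $A \subset Y$ be a closed invariant
subset. Suppose that every component of the fixed point set either
lies in $A$ or is disjoint from $A$, and that
$\lim_{t \to 0} t \cdot y \in A$ implies $y \in A$. Then
$H^*_A(Y) \to H^*(Y)$ is injective.
\end{lemma}

\proof
For a component $F$ of the fixed point set, consider the cell of all
points having their limit for $t \to 0$ in $F$. By~\cite{BB1}
and~\cite{BB2}, it is a bundle of affine spaces over the smooth
projective variety $F$, and the cells are the successive differences
of a filtration of $Y$ by closed subsets. In particular, the group
$H^k_c$ of a cell is pure of weight $k$.

By assumption, $A$ and $Y \setminus A$ are unions of cells. Induction
along the filtration shows that $H^k(A)$ and $H^k_c(Y \setminus A)$
are pure of weight $k$ for all $k$. So the connecting maps
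$H^k(A) \to H^{k+1}_c(Y \setminus A)$ vanish, and $H^*(Y) \to H^*(A)$
is onto. The assertion is the Poincar\'e dual of this.
\endproof

\section{Adapted completions}
\label{completions}

In this section and the next, $G$ denotes the group $\SL_2$. Let
$B \subset G$ be the group of upper triangular matrices, and set
$\lambda(t) := \diag(t,t^{-1})$. We fix a finite group $\Gamma$ and a
smooth quasiprojective $(G \times \Gamma)$-variety $U$ on which $G$
acts properly, with complete quotient $X = U/G$. Our aim is to
translate the completeness of $X$ into a property of the boundary
of~$U$.

\begin{definition}
\label{adapted}
An {\em adapted completion\/} of $U$ is a smooth projective
$(G \times \Gamma)$-variety $Y$, containing $U$ as an invariant open
subset, together with a closed $(B \times \Gamma)$-invariant subset
$Y^+ \subset Y$, such that
\begin{enumerate}
\item $Y \setminus U$ is the disjoint union of the sets $g \cdot Y^+$,
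where $gB$ runs through $G/B$;
\item if $\lim_{t \to 0} \lambda(t) \cdot y$ lies in $Y^+$, then so
does $y$.
\end{enumerate}
\end{definition}

\begin{example}
\label{quadric}
Let $U = G$, acted on by left multiplication. Consider the smooth
quadric
$$
Q \; := \; \{ [A:z] \in \PP({\rm Mat}_2(\CC) \oplus \CC); \; \det A = z^2 \}.
$$
It contains $G$ as the set $z \ne 0$, and both left and right
multiplication extend to $Q$. The boundary consists of the classes of
matrices of rank one. Let $Q^+$ and $Q^-$ be the sets of those whose
image is the first, respectively the second, coordinate axis. Then
$g \cdot Q^+$ is given by the condition that the image is spanned by
the first column of $g$. This shows~\ref{adapted}~(i). At a point
outside $Q^+$, the second row of $A$ is nonzero, and hence its limit
under $\lambda(t)$ for $t \to 0$ lies in $Q^-$. This
shows~\ref{adapted}~(ii). Note that $Q^+$ and $Q^-$ are stable under
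right multiplication.
\end{example}

In general, we first complete every orbit of $U$ by means of this
example. The resulting space is usually not projective, and we repair
this with the following lemma.

\begin{lemma}
\label{chow}
Let a linear algebraic group $H$ act on a complete algebraic space
$\overline{U}$, and let $U \subset \overline{U}$ be a dense invariant
open subset which is a smooth quasiprojective variety. Then there are
a smooth projective $H$-variety $Y \supset U$ and an equivariant
morphism $\pi \colon Y \to \overline{U}$ extending the identity of
$U$, with $\pi^{-1}(U) = U$.
\end{lemma}

\proof
There is an equivariant projective completion $Y_0$ of $U$. For
connected $H$ see~\cite{Su}; in general, embed $U$ into the product of
the translates of such a completion, indexed by the components of $H$.
The closure of the diagonal copy of $U$ in $Y_0 \times \overline{U}$
is proper over $Y_0$, and isomorphic to it over $U$. Hence,
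by~\cite[Cor.~5.7.12]{RaGr}, there is an ideal sheaf $\mathcal{J}$ on
$Y_0$, trivial on $U$, such that the identity of $U$ extends to a
morphism from the blow up of $\mathcal{J}$ to $\overline{U}$. By
equivariance, every translate $h \cdot \mathcal{J}$ has the same
property.

Let $\mathcal{J}'$ be the sum of all these translates. It is
$H$-invariant and trivial on $U$, and it is the sum of finitely many
of them. Thus $H$ acts on the blow up $Y_1$ of $\mathcal{J}'$. The
ideal $\mathcal{J}'\mathcal{O}_{Y_1}$ is invertible, so near any given
point it coincides with one of its summands
$(h \cdot \mathcal{J})\mathcal{O}_{Y_1}$. Near this point, $Y_1$ maps
to the blow up of $h \cdot \mathcal{J}$, and hence to $\overline{U}$.
These local morphisms agree on $U$, and so they glue.

Take for $Y$ a functorial resolution of singularities of $Y_1$,
see~\cite[Thm.~3.36]{Ko2}. It is equivariant and does not change $U$.
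Finally, the inclusion $U \to \pi^{-1}(U)$ is a section of a separated
morphism. Its image is therefore closed, and, being dense, equals
$\pi^{-1}(U)$.
\endproof

\begin{proposition}
\label{exists}
The variety $U$ admits an adapted completion.
\end{proposition}

\proof
Let $G$ act on $U \times Q$ by
$g \cdot (u,[A:z]) := (g \cdot u,[Ag^{-1}:z])$. This action is proper,
because the action on $U$ is so. Its quotient $\overline{U}$ is proper
over $X$, and hence complete. Left multiplication on $Q$ and the
action of $\Gamma$ on $U$ induce an action of $G \times \Gamma$ on
$\overline{U}$. The map $(u,[A:1]) \mapsto A \cdot u$ identifies the
open subset $(U \times G)/G$ equivariantly with $U$.

The images $\overline{U}{}^{\pm}$ of $U \times Q^{\pm}$ are disjoint
closed subsets of $\overline{U}$. By Example~\ref{quadric}, the
complement of $U$ is the disjoint union of the sets
$g \cdot \overline{U}{}^+$, and every point outside $\overline{U}{}^+$
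has its limit under $\lambda(t)$ for $t \to 0$ in $\overline{U}{}^-$.
Choose $\pi \colon Y \to \overline{U}$ as in Lemma~\ref{chow}. Then
$Y^+ := \pi^{-1}(\overline{U}{}^+)$ has both properties of
Definition~\ref{adapted}.
\endproof

\section{Quotients by $\SL_2$}

We keep the setting of the preceding section, and prove the central
case of our result. Let $(Y,Y^+)$ be any adapted completion of $U$.
With $n := \dim X$, the dimension of $Y$ is $N = n+3$. We use the
notation $H^k_\pm \subset H^k(Y)$ of Section~\ref{hodge}, and set
$$
I^k \; := \; {\rm im} \bigl( H^k_{Y^+}(Y) \to H^k(Y) \bigr).
$$
This is a $\Gamma$-stable Hodge substructure of $H^k(Y)$.

\begin{theorem}
\label{sl2}
For every $k \le n+1$ there is an embedding $I^{k+2}(1) \to H^k_+$
whose cokernel $C^k$ satisfies
$$
H^k(X) \; \cong \; H^{k-2}(X)(-1) \oplus C^k
$$
as rational Hodge structures with $\Gamma$-action.
\end{theorem}

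We prepare the proof with two lemmas.

\begin{lemma}
\label{ideal}
The map $H^*_{Y^+}(Y) \to I^*$ is an isomorphism, and the cup product
of any two elements of $I^*$ is zero.
\end{lemma}

\proof
Let $w \in G$ be an antidiagonal matrix, and set $Y^- := w \cdot Y^+$.
The sets $Y^+$ and $Y^-$ are closed and disjoint. Since the
stabilizers in $U$ are finite, any fixed point of $\lambda$ lies in
$g \cdot Y^+$ for a unique coset $gB$. This coset is then fixed by
$\lambda$, so it is $B$ or $wB$. Consequently, each component of the
fixed point set lies in $Y^+$ or in $Y^-$, and the first assertion
follows from Lemma~\ref{cells}.

The connected group $G$ acts trivially on $H^*(Y)$. Thus $I^*$ is also
the image of $H^*_{Y^-}(Y)$. The product of two of its elements is
therefore supported on the empty set $Y^+ \cap Y^-$.
\endproof

\begin{lemma}
\label{count}
In $K_\Gamma$ we have
$$
\chi(H^*(Y))
\; = \;
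(1+\LL) \bigl( (1-\LL) \, \chi(H^*(X)) + \LL^{-1} \chi(I^*) \bigr).
$$
\end{lemma}

\proof
We compute the contributions of $U$ and of $Z := Y \setminus U$
separately.

As $G$ acts properly, the equivariant cohomology $H^*_G(U)$ equals
$H^*(X)$. Up to homotopy, $U$ is the complement of the zero section in
the tautological bundle of rank two over the Borel construction. Thus
we have the Gysin sequence
$$
\ldots \to H^{k-4}(X)(-2) \to H^k(X) \to H^k(U)
\to H^{k-3}(X)(-2) \to \ldots
$$
It is a $\Gamma$-equivariant sequence of mixed Hodge structures,
because in any given range of degrees the Borel construction may be
replaced with $(U \times S)/G$, where $S$ is the variety of
$(2 \times l)$-matrices of rank two and $l$ is large. We obtain
\begin{equation}
\label{open}
\chi(H^*(U)) \; = \; (1-\LL^2) \, \chi(H^*(X)).
\end{equation}

By~\ref{adapted}~(i), the proper morphism $G \times^B Y^+ \to Z$ is
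bijective, so it induces an isomorphism in cohomology. Its source is,
$\Gamma$-equivariantly, the disjoint union of $Y^+$ and
$\CC \times Y^+$. Hence $\chi(H^*(Z))$ equals
$(1+\LL) \chi(H^*(Y^+))$. For any closed set $A \subset Y$, the group
$H^k_A(Y)$ is dual to $H^{2N-k}(A)(N)$. Dualizing and using
Lemma~\ref{ideal}, we arrive at
\begin{equation}
\label{closed}
\chi(H^*_Z(Y)) \; = \; (1+\LL^{-1}) \, \chi(I^*).
\end{equation}
The assertion is the sum of~(\ref{open}) and~(\ref{closed}).
\endproof

\proof[Proof of Theorem~\ref{sl2}]
For $k \in \ZZ$, consider the following element of weight $k$ in
$K_\Gamma$:
$$
e_k \; := \; [H^k(X)] - \LL [H^{k-2}(X)] + \LL^{-1} [I^{k+2}].
$$
All the Hodge structures in the statement of Lemma~\ref{count} are
pure, of weight equal to their degree. So the part of weight $k$ of
that identity says
$$
[H^k(Y)] \; = \; e_k + \LL e_{k-2}.
$$
Since $e_k$ vanishes for $k < -2$, this recursion gives
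$e_k = \sum_{j \ge 0} (-\LL)^j [H^{k-2j}(Y)]$. By
Lemma~\ref{inertia}~(i), we conclude that $e_k = [H^k_+]$ holds for
$k \le N$.

Now let $k \le n+1$, that is, $k+2 \le N$. According to
Lemma~\ref{ideal}, we may apply Lemma~\ref{inertia}~(ii) to $I^{k+2}$.
It embeds $I^{k+2}$ into $H^{k+2}_- \cong H^k_+(-1)$. After twisting,
the cokernel $C^k$ has the class
$$
[C^k]
\; = \;
e_k - \LL^{-1} [I^{k+2}]
\; = \;
[H^k(X)] - \LL [H^{k-2}(X)].
$$
Semisimplicity turns this equality of classes into the desired
isomorphism.
\endproof

\section{Groups of rank one}

We now pass to an arbitrary reductive group $G$ of rank one. This
means that the identity component $G^\circ$ is one of the groups
$\CC^*$, $\SL_2$ and $\PGL_2$.

\begin{theorem}
\label{main}
Let $G$ act properly on a smooth quasiprojective variety $U$, with
complete quotient $X$ of dimension $n$. Then, for $k \le n+1$, the
rational Hodge structure $H^{k-2}(X)(-1)$ is isomorphic to a
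substructure of $H^k(X)$.
\end{theorem}

\proof
It is enough to find a finite group $\Gamma$ and a smooth
quasiprojective variety $U'$ with a proper action of
$\SL_2 \times \Gamma$ having $X$ as its quotient. Indeed,
$X' := U'/\SL_2$ is then finite over $X$, hence complete, and we have
$H^*(X) = H^*(X')^\Gamma$. So the assertion follows from
Proposition~\ref{exists} and Theorem~\ref{sl2} by taking
$\Gamma$-invariants.

Suppose first that $G^\circ$ is semisimple, and let $\Gamma$ be its
centralizer in $G$. This is a finite group. Every automorphism of
$G^\circ$ is inner, so there is a surjection
$\SL_2 \times \Gamma \to G$ with finite kernel, and we may take
$U' = U$.

Now let $G^\circ = \CC^*$. By~\cite[Lemme~5.11]{BoSe}, some finite
subgroup $\Gamma \subset G$ meets all components of $G$. Then
$H := \CC^* \rtimes \Gamma$ acts properly on $U$, with quotient $X$.
For $\gamma \in \Gamma$, put $\varepsilon(\gamma) := 0$ if $\gamma$
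centralizes $\CC^*$, and $\varepsilon(\gamma) := 1$ if it acts by
inversion. With the involution $w \in \PGL_2$ exchanging the two
coordinates, we obtain an embedding
$$
H \; \to \; H' := \PGL_2 \times \Gamma,
\qquad
(t,\gamma) \; \mapsto \; (\diag(t,1) w^{\varepsilon(\gamma)}, \gamma).
$$
Set $U' := H' \times^H U$. This is a bundle with fibre $U$ over the
connected affine variety $H'/H$, so it is smooth and irreducible. An
equivariant embedding of $U$ into a projective space embeds $U'$ into
a projective bundle over $H'/H$. Thus $U'$ is quasiprojective. The
action of $H'$ on $U'$ is induced from that of $H$ on $U$, and hence
it is proper with quotient $X$. The same holds for the resulting
action of $\SL_2 \times \Gamma$.
\endproof

Comparing dimensions, and starting from the class $1 \in H^0(X)$ for
the last statement, we obtain the following.

\begin{corollary}
\label{numbers}
Let $X$ be as in Theorem~\ref{main}.
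\begin{enumerate}
\item We have $b_{k-2}(X) \le b_k(X)$ for $k \le n+1$.
\item We have $h^{p-1,q-1}(X) \le h^{p,q}(X)$ for $p+q \le n+1$.
\item For $0 \le p \le n$, the group $H^{2p}(X)$ contains a nonzero
rational Hodge class.
\end{enumerate}
\end{corollary}

\section{Affine neighbourhoods of finite sets}

In this section we give an intrinsic condition under which a smooth
complete variety is a quotient of the above kind. By the Picard number
we mean the dimension of the space $N^1(X)_\RR$ of real divisor
classes modulo numerical equivalence.

\begin{theorem}
\label{helly}
Let $X$ be a smooth complete variety of Picard number $\rho \ge 2$.
Suppose that any $\rho-1$ points of $X$ lie in an affine open set.
Then there is a principal $\CC^*$-bundle $U \to X$ with $U$
quasiprojective. In particular, the conclusions of Theorem~\ref{main}
and Corollary~\ref{numbers} hold for $X$.
\end{theorem}

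Let us call a line bundle {\em ample at\/} $x \in X$ if some positive
power of it has a section whose nonvanishing locus is an affine
neighbourhood of $x$. The notion carries over to elements of
$\Pic(X) \otimes \QQ$. We need to know that it can be checked
numerically.

\begin{lemma}
\label{numerical}
Let $E$ be an effective $\QQ$-divisor on $X$ such that the complement
$V$ of its support is affine. Then any $A \in \Pic(X) \otimes \QQ$
numerically equivalent to $E$ is ample at every $x \in V$.
\end{lemma}

\proof
A numerically trivial line bundle has a power in $\Pic^0(X)$,
see~\cite[Exp.~XIII, Thm.~4.6]{SGA6}. Passing to multiples, we may
thus assume that $E$ is integral and that
$A = \mathcal{O}(E) \otimes P$ holds with $P \in \Pic^0(X)$.

Let $\mathcal{P}$ be a Poincar\'e bundle, and let $S$ be an affine
neighbourhood of a point $s_0 \in \Pic^0(X)$. On the affine variety
$V \times S$, the bundle $\mathcal{P}$ has a section which does not
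vanish at $(x,s_0)$. For all large $m$, this section extends to a
section of $\mathcal{P}(mE)$ on $X \times S$ that vanishes along
$E \times S$. Hence, for all $s$ near $s_0$, the bundle
$\mathcal{P}_s(mE)$ has a section vanishing on $E$ but not at $x$.

As $\Pic^0(X)$ is quasicompact, a single $m$ works for all $s$. In
particular, it works for $\mathcal{P}_s = P^m$. This gives a section
of $A^m$ whose nonvanishing locus contains $x$ and lies in the affine
variety $V$. Such a locus is affine.
\endproof

\proof[Proof of Theorem~\ref{helly}]
By assumption, there are finitely many nonempty affine open sets
$V_1, \ldots, V_l \subset X$ such that the powers $V_j^{\rho-1}$ cover
$X^{\rho-1}$. Each complement $X \setminus V_j$ is the support of an
effective divisor $D_j$. Choose a complete irreducible curve
$C \subset X$ that meets $V_1 \cap \ldots \cap V_l$. It is contained
neither in $V_j$ nor in $D_j$, so $D_j \cdot C$ is positive. Rescaling
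the $D_j$ by rational numbers, we achieve that their classes lie in
the affine space
$$
\mathcal{E} \; := \; \{ D \in N^1(X)_\RR; \; D \cdot C = 1 \},
$$
which has dimension $\rho-1$. To each $x \in X$ we attach the rational
polytope
$$
\tau(x) \; := \; \conv( [D_j]; \; x \in V_j ) \; \subset \; \mathcal{E}.
$$
Only finitely many polytopes arise in this way, and any $\rho-1$ of
them have a point in common.

Since $\rho \ge 2$ holds, there is a line bundle $T$ of degree zero on
$C$ which is not numerically trivial. Project $\mathcal{E}$ along
$[T]$ onto an affine space of dimension $\rho-2$. By Helly's Theorem,
the images of all the $\tau(x)$ have a common point, and, being
rational polytopes, even a rational one. In other words, there is an
$M \in \Pic(X) \otimes \QQ$ such that for every $x \in X$ we find
$s(x) \in \QQ$ with
$$
[M] + s(x) [T] \; \in \; \tau(x).
$$
A rational point of $\tau(x)$ is the class of an effective
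$\QQ$-divisor whose complement is an intersection of sets $V_j$
containing $x$. This complement is affine. So Lemma~\ref{numerical}
shows that $M + s(x)T$ is ample at $x$.

Let $p \colon U \to X$ be the complement of the zero section in $T$.
The morphism $p$ is affine, and $p^*T$ is trivial. Thus $p^*M$ is
ample at every point of $U$. This means that a multiple of $p^*M$ is
an ample line bundle, and $U$ is quasiprojective.
\endproof

Any two points of a toric variety lie in an affine open set,
see~\cite{Wl}, and closed subvarieties inherit this property. So the
case $\rho = 3$ gives:

\begin{corollary}
A smooth complete variety of Picard number three which admits a closed
embedding into a toric variety satisfies the Lefschetz inequalities.
\end{corollary}

\section{Points on the projective line}

We conclude with a class of examples in which every term of
Theorem~\ref{sl2} can be computed. The varieties themselves are well
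known, compare~\cite{BBSo} and~\cite{Ko1}.

Let $\mathcal{A}$ be a maximal family of pairwise intersecting subsets
of $\{1, \ldots, m\}$, and suppose that it contains no singleton. By
maximality, $\mathcal{A}$ is closed under taking supersets, and of any
two complementary sets it contains exactly one. For
$p \in (\PP^1)^m$, call the nonempty fibres of the map $i \mapsto p_i$
the {\em clusters\/} of $p$. Set
$$
U_{\mathcal{A}}
\; := \;
\{ p \in (\PP^1)^m; \; \text{no cluster of } p
\text{ belongs to } \mathcal{A} \}.
$$

\begin{lemma}
The group $\PGL_2$ acts freely and properly on $U_{\mathcal{A}}$, and
the quotient $X_{\mathcal{A}}$ is a smooth complete variety of
dimension $m-3$.
\end{lemma}

\proof
Every point of $U_{\mathcal{A}}$ has at least three clusters. So the
action is free, and normalizing three distinct coordinates to
$0,1,\infty$ gives Zariski local slices.

For properness and completeness we use the valuative criterion, which
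it suffices to check on a dense open set. Thus, given $m$ distinct
points of $\PP^1$ over $\CC((t))$, we have to show that they have a
limit in $U_{\mathcal{A}}$ in exactly one smooth model of $\PP^1$ over
$\CC[[t]]$. The models in which the limit has at least three clusters
correspond to the vertices of the dual tree of the stable reduction.
The clusters are then given by the branches of the tree at the vertex.

Each edge splits $\{1,\ldots,m\}$ into two parts. Direct it towards
the part belonging to $\mathcal{A}$. A vertex gives a limit in
$U_{\mathcal{A}}$ if and only if it is a sink. A finite directed tree
has a sink. If there were two, the first and the last edge of the path
joining them would provide two disjoint members of $\mathcal{A}$.
\endproof

Let $a_k$ denote the number of members of $\mathcal{A}$ having $k$
elements.

\begin{proposition}
\label{ekr}
For $0 \le 2k \le m-2$ we have
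$$
b_{2k}(X_{\mathcal{A}}) - b_{2k-2}(X_{\mathcal{A}})
\; = \;
\binom{m-1}{k} - a_{k+1}.
$$
\end{proposition}

\proof
Let $Y := (\PP^1)^m$, and let $Y^+$ consist of those $p$ for which
$\{i; \; p_i = [1:0]\}$ belongs to $\mathcal{A}$. A point outside
$U_{\mathcal{A}}$ has exactly one cluster in $\mathcal{A}$. Moreover,
the limit under $\lambda(t)$ for $t \to 0$ fixes $[1:0]$ and sends all
other points of $\PP^1$ to $[0:1]$. So $(Y,Y^+)$ is an adapted
completion.

The cells of $Y^+$ are indexed by the sets $S \in \mathcal{A}$, and
the cell of $S$ has codimension $|S|$ in $Y$. Hence $I^{2k+2}$ has
dimension $a_{k+1}$. By Lemma~\ref{inertia}~(i), the dimension of
$H^{2k}_+$ is
$$
\binom{m}{k} - \binom{m}{k-1} + \binom{m}{k-2} - \ldots
\; = \;
\binom{m-1}{k}.
$$
Now apply Theorem~\ref{sl2}.
\endproof

Thus the Lefschetz inequalities for $X_{\mathcal{A}}$ say that
$a_k \le \binom{m-1}{k-1}$ holds for $2k \le m$. This is the
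Erd\H os--Ko--Rado bound~\cite{EKR}, in its full range.

In order to see how far $X_{\mathcal{A}}$ can be from being
projective, we recall a fact from invariant theory. Let
$V \subset X_{\mathcal{A}}$ be a nonempty quasiprojective open set.
By~\cite[Converse~1.13]{Mu}, its inverse image consists of stable
points for some linearized line bundle
$\mathcal{O}(c_1, \ldots, c_m)$. The weights $c_i$ are positive,
because a power of the bundle has a section with nonempty affine
nonvanishing locus. Stability then means that every cluster carries
less than half of the total weight.

\begin{proposition}
Let $\{1,\ldots,m\}$ be the set of points of a projective plane of
order $q$, and let $\mathcal{A}$ be a maximal intersecting family
containing all lines. Then at least $q$ quasiprojective open sets are
needed to cover $X_{\mathcal{A}}$.
\end{proposition}

\proof
No point lies on all lines, so $\mathcal{A}$ contains no singleton.
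For each line $\ell$ choose a point $x_\ell \in X_{\mathcal{A}}$ whose
clusters are the complement of $\ell$ and the single points of $\ell$.
Let $V$ be a quasiprojective open set, with weights $c_i$ as above. If
$V$ contains $x_\ell$, then $\ell$ carries more than half of the total
weight.

Four lines, no three of which are concurrent, cover each point at most
twice. So they cannot all carry more than half of the weight. A set of
lines which contains no such quadruple consists of concurrent lines
and at most one further line. Hence $V$ contains at most $q+2$ of the
$q^2+q+1$ points $x_\ell$, and $q-1$ such sets do not suffice.
\endproof

\begin{example}
Take $q = 2$. The sets containing a line of the Fano plane form a
maximal intersecting family $\mathcal{A}$, with $a_1 = a_2 = 0$ and
$a_3 = 7$. By Proposition~\ref{ekr}, the fourfold $X_{\mathcal{A}}$
has the even Betti numbers $1,7,15,7,1$.

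The group $\Gamma = \ZZ/7\ZZ$ acts transitively on the points of the
Fano plane. Let $C$ be a smooth projective curve with a free
$\Gamma$-action. Then
$$
X \; := \; (U_{\mathcal{A}} \times C)/(\PGL_2 \times \Gamma)
$$
is a Moishezon manifold of dimension five, to which
Theorem~\ref{main} applies.

This manifold is not a scheme. Otherwise, the image of a point
$(x_\ell,c)$ would have an affine neighbourhood. Its complement gives
an invariant effective divisor on $(\PP^1)^7 \times C$ which avoids
the points over $(x_\ell,c)$ and meets every fibre over $C$. By
$\Gamma$-invariance, this divisor has multidegree $(d,\ldots,d)$ on
the fibres, with $d > 0$. Thus $x_\ell$ would be semistable for equal
weights. But it has a cluster containing four of the seven points.
\end{example}

\end{document}
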